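# Direct products of boundedly generated groups: optimal Weisfeiler–Leman round bounds and logspace decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Levet, Vojtěchovský and Widholm bounded the number of Weisfeiler–Leman (WL) rounds needed to identify a direct product of boundedly generated groups, each perfect or centerless. We remove the hypothesis "perfect or centerless". Counting WL Version II identifies every direct product of boundedly generated groups in constant dimension and constantly many rounds. The weaker Version I does so in O(log log n) rounds, and needs no counting if the cyclic factors have bounded multiplicities. We prove matching lower bounds on the number of rounds. We also decompose an arbitrary group, given by its multiplication table, into indecomposable direct factors in logarithmic space, and by polynomial-size circuits of depth O(log log n). The previous bound was AC³.

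## 1. Introduction

Groups are finite, apart from the free groups F_t, their automorphism groups, and ℚ/ℤ. Inputs are multiplication tables, n denotes the group order, and logarithms are to base 2. FL denotes logspace-computable functions. FOLL denotes uniform polynomial-size circuits of unbounded fan-in and depth O(log log n). We write (k,r)-WL for k-dimensional WL run for r rounds.

A *Remak decomposition* is a direct decomposition into nontrivial indecomposable factors. We use the following notation.

- 𝒟_d is the class of groups whose indecomposable direct factors are all d-generated.
- 𝒞_d is the subclass in which each of these factors is perfect or centerless.
- μ(G) is the largest multiplicity of a cyclic group in a Remak decomposition of G.

Thus μ = 0 on 𝒞_d. Also μ(G) ≤ 1 if G has a unique Remak decomposition, because ⟨a⟩×⟨b⟩ = ⟨a⟩×⟨ab⟩ when |a| = |b|.

### Previous results

Qiao and Zhang [QZ] recently gave a polynomial-time isomorphism test for all groups. We study the finer measures of WL rounds, space and circuit depth. The best previous results known to us are as follows.

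**Direct products.** Building on [BS2], Grochow and Levet [GL] showed that counting (O(1), O(log n))-WL Version II identifies the groups in 𝒟_d. This puts their isomorphism problem in TC¹. The main theorem of [JLVW] (Theorem 1.2) reduces the number of rounds on the subclass 𝒞_d. There Version II needs O(1) rounds with counting and O(log log n) rounds without.

**Version I.** Version I simulates Version II with O(log n) extra rounds [BS1, GL]. Count-free Version I identifies products of nonabelian simple groups in O(log log n) rounds [JLVW, Theorem 1.5]. Collins and Levet [CL] left open whether O(log log n) rounds of Version I, even with counting, identify all boundedly generated groups. For solvable groups, [STW] constructs straight-line programs of bounded width and polylogarithmic length, which can replace our Lemma 5 in that case.

**Decomposition.** Remak decompositions are computable in polynomial time [KN, W] and in AC³ [JLVW]. Canonical labeling for 𝒟_d is in AC³ [JLVW].

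### New results

**Theorem 1.** Let G ∈ 𝒟_d have order n. Each of the following distinguishes G from every group not isomorphic to it.

- (a) Counting (d+O(1), O_d(1))-WL Version II.
- (b) Counting (O(d), O_d(log log n))-WL Version I.
- (c) Count-free (O(d), O_d(log log n))-WL Version I, provided μ(G) ≤ d.

Parts (a) and (c) strengthen the two halves of the main theorem of [JLVW]. They answer its Questions 7.2 and 7.1 respectively, and (c) also answers the question in its Remark 1.7. The proviso in (c) cannot be dropped, since abelian groups can have count-free dimension Ω(log n) [GL].

The Version I bounds come from a statement about all groups.

**Theorem 2.** If (k,r)-WL Version II distinguishes two groups of order n, then so does (O(k), r+O_k(log log n))-WL Version I. This holds both with and without counting.

This settles the question of [CL]. The log log n terms in both theorems are optimal.

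**Theorem 3.** Fix any dimension k.

- (a) Counting Version I needs Ω(log log n) rounds to distinguish ℤ/p² from (ℤ/p)², for p prime.
- (b) Count-free Version II needs Ω(log log n) rounds to distinguish certain products of nonabelian simple groups of equal order n.

**Theorem 4.**

- (a) A Remak decomposition of an arbitrary group is computable in FL and in FOLL.
- (b) For fixed d, isomorphism between G ∈ 𝒟_d and an arbitrary group is decidable in L ∩ FOLL.
- (c) For fixed d, a canonical labeling of G ∈ 𝒟_d is computable in FL.

Part (a) answers Question 7.3 of [JLVW]. We do not address the quasigroup questions of that paper.

## 2. Tools

### WL and logic

WL colors the k-tuples of group elements [BS1]. In Version I the initial color records all relations x_i = x_j and x_i x_j = x_l. In Version II it records the isomorphism type of the generated subgroup, marked by the tuple. Each round appends to the color of a tuple the multiset, over all elements y, of the k colors obtained by substituting y in each position. Count-free WL uses sets instead of multisets. Two groups are *distinguished* if their multisets (respectively sets) of colors differ.

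A *Version I formula* is a first-order formula with atoms x = y and xy = z. A *Version II formula* may also use atoms tp_g(x), where g is a tuple in some finite group. This atom says that g_i ↦ x_i extends to an isomorphism ⟨g⟩ → ⟨x⟩. In the counting setting, the quantifiers "there exist at least j" are also allowed.

We use the standard correspondence [CFI, BS1], valid in all four settings.

- If a sentence with k variables and quantifier depth r separates two groups, then (k,r)-WL distinguishes them.
- If (k,r)-WL distinguishes two groups, then some sentence with k+1 variables and depth r+k separates them. It needs only types of k-tuples from these two groups.

The length of a formula plays no role, and variables may be reused.

For a subset X of a group, let X^(j) be the set of products of j elements of X. Since X^(i+j) = X^(i)X^(j), a definition of X gives a definition of X^(j) with O(1) more variables and O(log j) more depth. This is the doubling argument behind the Rank Lemma of [GL].

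### Quoted theorems

**(KRS) Krull–Remak–Schmidt** [Ro, 3.3.8]. Let G = H_1×⋯×H_r = K_1×⋯×K_s be Remak decompositions. Then r = s, and the K_i can be renumbered so that both of the following hold.

- Some automorphism acting trivially on G/Z(G) maps each H_i to K_i. In particular H_i ≅ K_i and H_i Z(G) = K_i Z(G).
- G = K_1×⋯×K_j×H_{j+1}×⋯×H_r for every j.

**(NS) Nikolov–Segal** [NS]. There is a function c(d) such that, in every d-generated finite group, each element of the derived subgroup is a product of c(d) commutators.

Working coordinatewise, the same bound holds in any direct product of d-generated groups and abelian groups.

**(T) Kaluba–Kielak–Nowak** [KKN]. For t ≥ 6, Aut(F_t) has Kazhdan's property (T). That is, for each finite generating set Σ there is ε > 0 with the following property. In any unitary representation without nonzero invariant vectors, every vector v satisfies ‖sv−v‖ ≥ ε‖v‖ for some s ∈ Σ.

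We also use two standard facts about a finite abelian group A. Every pure subgroup of A is a direct factor. Every homomorphism from a subgroup of A to ℚ/ℤ extends to A.

## 3. From Version II to Version I

Fix k and put t = max(k+1, 6). A *move* on a t-tuple of group elements does one of three things: it swaps two entries, inverts an entry, or multiplies one entry on either side by another entry or its inverse. Under the identification G^t = Hom(F_t, G), the moves are the action of Nielsen's finite symmetric generating set Σ of Aut(F_t).

For a sequence σ of moves, let w_σ(x_1,…,x_k) be the word in the last position after applying σ to (x_1,…,x_k,1,…,1).

The next lemma uses the observation of Lubotzky and Pak [LP] that property (T) makes product replacement graphs expanders.

**Lemma 5.** There is a constant λ_k with the following property. If |G| ≤ n, g ∈ G^k and a ∈ ⟨g⟩, then a = w_σ(g) for some σ of length at most λ_k log n.

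*Proof.* Let Ω be the orbit of (g,1,…,1) under Aut(F_t). It contains (g,1,…,1,a), since we may repeatedly multiply the last entry by the g_i. It therefore suffices to bound the diameter of Ω under moves.

The functions on Ω with sum zero form a unitary representation without nonzero invariant vectors. Let B ⊆ Ω with |B| ≤ |Ω|/2, and put v = 1_B − |B|/|Ω|. Then ‖v‖² ≥ |B|/2 and ‖sv−v‖² = 2|sB∖B|. By (T), some move s satisfies |sB∖B| ≥ ε²|B|/4, where ε depends only on t.

Hence a ball grows by a factor of at least 1+ε²/4 per step until it contains more than half of Ω. Any two balls of that size meet. Since |Ω| ≤ n^t, the diameter is O_k(log n). ∎

**Proposition 6.** Let g be a k-tuple in a group of order at most n. There is a count-free Version I formula, with O(k) variables and depth O_k(log log n), that is equivalent to tp_g(x) in every group.

*Proof.* Let R_σ(u,v) say that σ takes the t-tuple u to v. A single move is expressible in constant depth. For longer sequences, split in half and use

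R_{στ}(u,v) ⟺ ∃z (R_σ(u,z) ∧ R_τ(z,v)).

Three blocks of t variables can be reused throughout this recursion. So y = w_σ(x) is expressible with O(t) variables and depth O(t log(|σ|+2)).

For each a ∈ ⟨g⟩, use Lemma 5 to choose a word w_a = w_σ with w_a(g) = a. Take w_1 to be the empty word. Let θ(x) be the conjunction of the conditions

- w_a(x)·x_i = w_{ag_i}(x), for all a ∈ ⟨g⟩ and i ≤ k;
- w_a(x) ≠ 1, for all a ≠ 1.

This formula meets the stated bounds, and tp_g(x) implies it.

Conversely, suppose θ(h) holds, and put f(a) = w_a(h). Then f(1) = 1 and f(ag_i) = f(a)h_i. Every element of the finite group ⟨g⟩ is a positive word in the g_i. Hence f is a homomorphism onto ⟨h⟩ with f(g_i) = h_i. The second condition makes it injective. ∎

**Proof of Theorem 2.** Take a separating Version II sentence with k+1 variables and depth r+k. Replace each atom tp_g by the formula of Proposition 6. ∎

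## 4. Identifying direct products

The factors themselves need not be unique, even in 𝒞_d. For example, in Sym(3)×SL₂(5) the graph of the sign map Sym(3) → Z(SL₂(5)) is another direct factor. We therefore test directly whether a subgroup is a direct factor, and count factors modulo the center.

### Two algebraic lemmas

For an integer q ≥ 1, put

U_q(H) = {u h^q : u ∈ H′, h ∈ H}.

This is the preimage in H of the subgroup of q-th powers of H/H′.

**Lemma 7.** Let S ≤ H, let C = C_H(S) and Z = S∩C, and let n be a multiple of |S|. Then S is a direct factor of H if and only if

H = SC, and Z ∩ U_q(C) ⊆ U_q(Z) for every q dividing n.

*Proof.* If H = S×Y, then C = Z×Y and U_q(C) = U_q(Z)×U_q(Y). So the conditions hold.

Conversely, assume the conditions. The case q = n shows that Z embeds in the abelian group C/U_n(C). In this group and in Z, the j-th powers are exactly the gcd(j,n)-th powers. So the conditions say that the image of Z is pure, and hence it has a complement.

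Let Y be the preimage of that complement, so that C = Z×Y. Then H = SY and [S,Y] = 1. Also S∩Y = Z∩Y = 1. ∎

For a prime power q = p^e > 1, let m_q(H) be the multiplicity of ℤ/q in a Remak decomposition of H. Put

Ω_q(H) = {z ∈ Z(H) : z^q = 1},

P_q(H) = {z^{q/p} u : z ∈ Ω_q(H), u ∈ U_q(H)}.

**Lemma 8.** P_q(H)/U_q(H) is an 𝔽_p-vector space of dimension m_q(H).

*Proof.* The quotient is abelian of exponent dividing p. Both P_q and U_q commute with direct products, so we may assume H is indecomposable. If H ≅ ℤ/q, the quotient has order p.

Conversely, suppose the quotient is nontrivial. Choose z ∈ Ω_q(H) with z^{q/p} ∉ U_q(H). Then z and its image in H/U_q(H) both have order q. Extend a faithful character of the subgroup generated by this image to H/U_q(H), whose exponent divides q.

This gives a homomorphism χ: H → ℤ/q that is bijective on ⟨z⟩. Since z is central, H = ⟨z⟩ × ker χ. Thus H ≅ ℤ/q. ∎

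### Proof of Theorem 1

Fix a nontrivial G ∈ 𝒟_d of order n, and let c = c(d). We give Version II sentences, true in G, such that every finite group H satisfying them is isomorphic to G. They use d+O(1) variables. Their atoms are types of tuples of length at most d+1 in groups of order at most n.

**Step 1: powers and commutators.** The first sentence says:

(∗) Every element has order dividing n, and the set of products of c commutators is closed under multiplication.

The first clause uses a disjunction of types of elements of ℤ/n. By (NS), G satisfies (∗). From now on, assume that H does too.

Then H′ is the set of products of c commutators. The relations y = x^j and y ∈ ⟨x⟩ are disjunctions of types of pairs in ℤ/n. So U_q(H) and P_q(H) are definable with O(1) variables and depth O_d(1).

**Step 2: nonabelian factors.** For each isomorphism type S of nonabelian Remak factor of G, fix a generating d-tuple s. Let Fac_S(x) be the conjunction of the following statements, where C denotes the centralizer of x_1,…,x_d.

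1. tp_s(x) holds.
2. The set of products of c commutators of elements of C is closed under multiplication.
3. The subgroup ⟨x⟩ satisfies the conditions of Lemma 7.

Given (1), the relation y ∈ ⟨x⟩ is the disjunction of the atoms tp_{(s,a)}(x,y) over a ∈ S. Given (2), C′ is the set described in (2), which makes each U_q(C) definable. We use these definitions to express (3). So Fac_S has d+O(1) variables and depth O_d(1).

In H, the formula Fac_S(x) implies that ⟨x⟩ is a direct factor isomorphic to S. In G, every direct factor isomorphic to S arises this way. Indeed, its centralizer is a direct product of an abelian group and d-generated groups, so (2) holds by (NS).

Let W_S be the union of Z(H) and all subgroups ⟨x⟩Z(H) for which Fac_S(x) holds. This set is definable with d+O(1) variables and depth O_d(1).

Write H = B×T_1×⋯×T_m, with B abelian and each T_i nonabelian and indecomposable. By (KRS),

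W_S = Z(H) ∪ ⋃_{i∈I_S} T_i Z(H), for some I_S ⊆ {i : T_i ≅ S}. (†)

When H = G, the set I_S contains every index with T_i ≅ S. Note that H/Z(H) is the direct product of the nontrivial groups T_i/Z(T_i).

**Step 3: with counting.** Add sentences stating that the sizes of H, Z(H), W_S, P_q(H) and U_q(H) are the same as in G. Do this for all S as above and all prime powers q dividing n. By (†),

|W_S| = |Z(H)|·(1 + |I_S|·(|S:Z(S)| − 1)).

So |I_S| equals the multiplicity of S in G. By Lemma 8, m_q(H) = m_q(G) for all these q. Hence H has a direct factor isomorphic to G. Since |H| = |G|, we get H ≅ G.

All these sentences have depth O_d(1), which proves (a). Replacing their atoms using Proposition 6 proves (b).

**Step 4: without counting.** Assume μ(G) ≤ d. We replace Step 3 by three families of sentences.

First, by (†), W_S^(j) consists of the elements whose image in H/Z(H) has at most j nontrivial coordinates, all in I_S. For j = 0 we read this set as Z(H). With j the multiplicity of S in G, add the sentence

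W_S^(j−1) ≠ W_S^(j) = W_S^(j+1).

It forces |I_S| = j. Since j ≤ log n, its depth is O_d(1) + O(log log n).

Second, let W be the union of Z(H) and all the W_S. Add the sentence W^(⌈log n⌉) = H, which obeys the same depth bound. It forces every index i to lie in some I_S. So G and H have the same nonabelian Remak factors, with multiplicities.

Third, P_q(H)/U_q(H) has dimension at most j exactly when

∃y_1,…,y_j ∈ P_q(H): P_q(H) = ⟨y_1⟩⋯⟨y_j⟩U_q(H).

For j ≤ d this needs d+O(1) variables and depth O_d(1). For each prime power q dividing n, assert it for j = m_q(G). If m_q(G) > 0, also deny it for j = m_q(G)−1. This forces m_q(H) = m_q(G). By (∗), H has no other cyclic Remak factors.

Therefore H ≅ G. Replacing the atoms using Proposition 6 proves (c). ∎

## 5. Lower bounds: proof of Theorem 3

We use the standard games for sentences of quantifier depth s, with no limit on the number of variables. These are the s-round Ehrenfeucht–Fraïssé game and, with counting, Hella's s-round bijective game [H]. By Section 2, if Duplicator wins for s rounds, then (k, s−k)-WL does not distinguish the groups.

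**(a)** Write both groups additively. Set M_s = 2 and M_i = 2M_{i+1}², so that log M_0 = 2^{s+1}−1. Take s maximal with M_0 < p. Then s = log log p − O(1).

Duplicator maintains the following invariant. After i rounds, the chosen tuples (a_j) and (b_j) satisfy the same integer relations Σ c_j x_j = 0 with all |c_j| ≤ M_i.

In the next round put M = M_{i+1}. The integers 1,…,M act invertibly on both groups. Consider the assignment

c⁻¹ Σ c_j a_j ↦ c⁻¹ Σ c_j b_j, for 1 ≤ c ≤ M and |c_j| ≤ M.

Equality of two such expressions is a relation with coefficients at most 2M² = M_i in absolute value. So the assignment is a well-defined partial bijection. Duplicator plays any bijection extending it.

Consider a relation with coefficients bounded by M and a nonzero coefficient on the new element. It says that the new element equals one of these expressions, so it holds on both sides or on neither. Thus the invariant persists. As M_s = 2, all Version I atoms agree at the end.

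**(b)** Let S = Alt(8) and T = PSL₃(4). These are nonisomorphic simple groups of the same order N = 20160. Put m = N^s and compare S^m×T^{m+1} with S^{m+1}×T^m. Both have order n = N^{2m+1}, so s = Θ(log log n).

First consider S^m and S^{m+1}. A tuple of i elements colors each coordinate by an element of S^i. Duplicator maintains that, for each color, the numbers of coordinates of that color on the two sides are equal or are both at least N^{s−i}.

Spoiler's next move splits each color class on one side into N parts. If the two classes have equal size, Duplicator copies the split. Otherwise some part has size at least θ = N^{s−i−1}. She copies the sizes of the parts smaller than θ and gives every other part at least θ coordinates. This is possible because her class has at least Nθ coordinates.

After s rounds the same colors occur on both sides. So the two tuples satisfy exactly the same group relations. Playing likewise on the T-coordinates wins the Version II game. ∎

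## 6. Algorithms: proof of Theorem 4

Call a computation *easy* if it can be done both in FL and in FOLL. Easy computations can be composed a constant number of times, and can be run on polynomially many instances in parallel. We store subsets as bit vectors and represent cosets by their least elements.

The following are easy.

- **First-order operations** on the table. These include centralizers, product sets, quotients and the selection of a least witness.
- **Powers and orders** of elements [BKLM].
- **Operations on O(log n) items.** We can list them in order, multiply them in the group, or add them if they are O(log n)-bit integers. In FOLL use pointer doubling and balanced trees.
- **Connected components** of an undirected graph whose components have diameter O(log n). In FOLL square the reachability relation repeatedly. In FL use Reingold's theorem [Re].

Applying the last item to Cayley graphs gives two more easy operations.

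First, we can compute ⟨X⟩ in an abelian group. An irredundant generating subset of X has at most log n elements, so each element of ⟨X⟩ is a product of at most log n powers of elements of X.

Second, we can compute derived subgroups. Each g ∈ G′ is a product of c commutators once 4^c ≥ n, by the following classical argument of Gallagher. By Frobenius's formula, the number of such expressions for g is n^{2c−1} Σ_χ χ(g)/χ(1)^{2c−1}, summed over irreducible characters. The linear characters contribute at least 1 to the sum. The others contribute less than 4^{−c}n in absolute value.

In particular, the test in Lemma 7 is easy.

### Removing the abelian factors

Call a group *reduced* if it has no nontrivial abelian direct factor.

**Lemma 9.** Given a group N, it is easy to compute a decomposition N = N°×⟨z_1⟩×⋯×⟨z_s⟩, where N° is reduced and each z_j has prime-power order.

*Proof.* For each prime power q = p^e dividing |N|, consider the surjective homomorphism

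δ_q: Ω_q(N) → P_q(N)/U_q(N), z ↦ z^{q/p} U_q(N).

Let B_q consist of those z for which δ_q(z) is not in the span of {δ_q(z′) : z′ < z}. These sets are easy to compute, since each z is tested independently. The map δ_q takes B_q bijectively to a basis, so |B_q| = m_q(N) by Lemma 8.

Let E_q be the free ℤ/q-module on B_q, and let E = ⊕E_q. Let ι: E → Z(N) be the natural homomorphism.

The induced map E_q → N/U_q(N) is injective. Indeed, the independence of δ_q(B_q) shows that it kills no element of order p. Extending the coordinate characters of E_q to N/U_q(N) gives a homomorphism χ_q: N → E_q such that χ_q ι is the identity on E_q.

Take any homomorphisms χ_q with this property, and let χ = (χ_q): N → E. We claim that χι is injective.

Let u ∈ E have prime order p. Write u = Σ u_q over powers q of p, with u_q ∈ (q/p)E_q. Let q be least with u_q ≠ 0. For q′ > q we have u_{q′} ∈ qE_{q′}, so χ_q ι(u_{q′}) = 0. Hence χ_q ι(u) = u_q ≠ 0, which proves the claim.

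Thus χι is an automorphism of E, and N = ker χ × ι(E). Since |B_q| = m_q(N) for every q, the group N° = ker χ is reduced. The z_j are the elements of the sets B_q.

It remains to compute χ. If N is abelian, then N° = 1 and the sets B_q already form a basis, so χ is not needed.

In general, apply the abelian case to get a basis b_1,…,b_l of N/N′. Exponent vectors have O(log n) bits, so evaluating all of them gives the coordinates (x_j) of every x ∈ N/N′. The homomorphisms N → ℚ/ℤ are the maps

x ↦ Σ_j x_j y_j / |b_j|, for y ∈ N/N′.

There are at most |N| of them, and we tabulate them all. For each z ∈ B_q, select the first one that has values in (1/q)ℤ/ℤ, equals 1/q at z, and vanishes on B_q∖{z}. These are the coordinates of a suitable χ_q. ∎

The next lemma lets us choose the nonabelian factors independently of one another. This is what removes the recursion from the algorithms of [KN, JLVW].

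**Lemma 10.** Let G = X×Y with X reduced. Suppose XZ(G) = X₁×B with X₁ reduced and B abelian. Then G = X₁×Y and X₁Z(G) = XZ(G).

*Proof.* Put N = XZ(G) = X×Z(Y). Refine both decompositions of N to Remak decompositions, listing the factors of X first. The nonabelian factors are exactly those of X in one decomposition and those of X₁ in the other. So the exchange statement in (KRS) gives N = X₁×Z(Y). In particular N = X₁Z(G).

Now Y centralizes N, and G = NY = X₁Y. Since N∩Y = Z(Y), we have X₁∩Y = X₁∩Z(Y) = 1. ∎

### Locating the nonabelian factors

Write G = S_1×⋯×S_m×A, with A abelian and each S_i nonabelian and indecomposable. By (KRS), the subgroups N_i = S_i Z(G) do not depend on the decomposition. The next lemma adapts the noncommuting graphs of [KN, BS2].

**Lemma 11.** It is easy to compute a list of at most n subgroups that includes every N_i.

*Proof.* Call a noncentral element g *irreducible* if it has no factorization g = ab in which both C_G(a) and C_G(b) properly contain C_G(g). By induction on |G:C_G(g)|, every element is a product of irreducible and central elements.

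Suppose g has noncentral components in two factors S_i and S_j. Let a be its S_i-component and b = a⁻¹g. Then C_G(g) = C_G(a)∩C_G(b). Also C_G(a) contains S_j and C_G(b) contains S_i, whereas C_G(g) contains neither. So g is not irreducible.

Hence each irreducible element lies in exactly one N_i. Since G/Z(G) = ∏ N_i/Z(G), the irreducible elements in N_i generate N_i modulo Z(G).

Form a graph on the irreducible elements, joining two when they do not commute. Each component lies within one N_i. No vertex is isolated, since an isolated vertex would be central. We need two bounds.

- *There are at most log n components.* Choose an edge u_j v_j in the j-th component. Then v_j commutes with u_1,…,u_{j−1} but not with u_j. So the subgroups ⟨u_1,…,u_j⟩ strictly increase.
- *Each component has diameter at most log n.* On a shortest path u_0,…,u_l, the element u_{j+1} commutes with u_0,…,u_{j−1} but not with u_j. This again gives a strictly increasing chain of subgroups.

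So the components are easy to compute. For each set of components, list the centralizer of their union. The set of components outside N_i yields C_G(∏_{j≠i} N_j) = N_i. ∎

### Proof of Theorem 4(a)

The algorithm has three easy steps.

1. Use Lemma 9 to compute G = G°×A, together with a Remak decomposition of the abelian group A.
2. For each N on the list of Lemma 11, compute X = N°. Keep X if it is nontrivial and is a direct factor of G, as tested by Lemma 7.
3. Among the subgroups XZ(G) with X kept, find those minimal under inclusion. For each of these, select the first X producing it. Output the selected groups together with the factors of A.

To prove correctness, take a Remak decomposition G° = S_1×⋯×S_m.

Each kept X is a reduced direct factor of G. By (KRS), XZ(G) is the product of a nonempty set of the N_i, one for each Remak factor of X. By Lemma 10, each N_i° is kept and satisfies N_i°Z(G) = N_i. So the minimal subgroups in step 3 are exactly N_1,…,N_m.

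Let X_i be the group selected for N_i. By the previous paragraph it is indecomposable. Since X_i is a direct factor of G, the group N_i = X_i Z(G) is the direct product of X_i and an abelian group.

Lemma 10 therefore lets us replace S_i by X_i while keeping all the other factors. Doing this for i = 1,…,m gives G = X_1×⋯×X_m×A. ∎

### Proof of Theorem 4(b)

For fixed d there are polynomially many move sequences σ of length O_d(log n). Evaluating w_σ(g) is easy. In FL we store the current t-tuple. In FOLL we compose the O(log n) maps G^t → G^t in a balanced tree. By Lemma 5, it is therefore easy to compute the subgroup generated by any d elements.

Given G and H, reject if their orders differ. Otherwise decompose both by part (a). A factor S of G is isomorphic to a factor T of H exactly when some d elements of S×T generate the graph of a bijection S → T. This is easy to test by trying all d-tuples. Finally, compare multiplicities among the at most log n factors on each side, and apply (KRS). ∎

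### Proof of Theorem 4(c)

Let S be a Remak factor of G, and let g be a generating d-tuple of S. Order the elements a ∈ S by the first σ, in length-lexicographic order, with w_σ(g) = a. By Lemma 5, this numbering is computable in FL. Any isomorphism carries the numbering given by g to the numbering given by the image of g.

Choose g so that the renumbered multiplication table is lexicographically least. That table depends only on the isomorphism type of S.

Sort the factors by order and then by table. Label each element of G by the mixed-radix number formed from the numbers of its components. The components can be found in FL by trying all n labels. By (KRS), the relabeled table depends only on the isomorphism type of G. ∎
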